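# Node-Weighted Steiner Forest and Connected Domination in Pseudodisk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider node-weighted network design in the intersection graph of $n$ objects in the plane. We give a randomized polynomial-time $O(\log(U(n)/n))$-approximation for Node-Weighted Steiner Forest, where $U(n)=o(n^2)$ bounds the union complexity of the objects. The ratio is $O(1)$ for arbitrary pseudodisks and $O(\log^* n)$ for locally fat objects. To our knowledge, no sublogarithmic ratio was known, even for Steiner Tree on Euclidean disks of arbitrary radii.

As a consequence, we obtain a constant-factor approximation for Minimum-Weight Connected Dominating Set in pseudodisk graphs. We also obtain an $O(k\log 2k)$-approximation in these graphs when pairs of terminals require up to $k$ edge-disjoint paths. The algorithms need only the graph, not a geometric representation. They reduce network design to set cover, and we analyze the resulting set systems with the random stackings of De Berg, Jansen, and Lamme.

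## 1 Introduction

**The Steiner Forest problem.** In Node-Weighted Steiner Forest we are given a graph $G$ with non-negative node weights $w$, and a list of pairs of *terminals*. The goal is to find a minimum-weight node set $Y$, containing all terminals, such that every pair is connected in $G[Y]$. In the special case Steiner Tree, all terminals must be connected to each other. Klein and Ravi [18] gave a logarithmic approximation for these problems. In general graphs this is best possible unless P = NP, because they contain Set Cover.

We study the case where $G$ is the *intersection graph* of a set $\mathcal D$ of $n$ objects in the plane. Its nodes are the objects, and two objects are adjacent if they share a point. Disk graphs are a standard model of wireless networks, where a weight represents the cost of operating a station. More generally, $\mathcal D$ is a set of *pseudodisks* if any two object boundaries cross at most twice.

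Constant ratios are known for two subclasses of disk graphs, for unrelated reasons.

- A connected *unit-disk graph* has a spanning tree of bounded degree, so node weights can be moved to the edges at a constant loss [23]. This extends to graphs without large induced stars [12]. Disks of arbitrary radii can form any star.
- For *planar graphs*, Demaine, Hajiaghayi, and Klein [11] proved that the primal-dual method [1, 14] has a constant ratio; see [6] for a better constant. They use Euler's formula to show that a minimal solution has only linearly many adjacencies with the current terminal components.

The second argument also fails for disks. Take $q$ large disks that each contain a private tiny terminal, and put $q$ more tiny terminals in their common intersection. All large disks are needed, and they have $q^2+q$ adjacencies with $2q$ terminals.

This leaves the following question: does Node-Weighted Steiner Tree have a constant-factor approximation in disk graphs? We show that it does, and that linear union complexity is the only geometric property required.

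**Our results and techniques on Steiner Forest.** Let $U(m)$ bound the number of boundary crossings that appear on the boundary of the union of any $m$ of the objects. We assume that $U(m)\ge 2m$, that $U(m)/m$ is non-decreasing, and that $U(m)=o(m^2)$. Hidden constants may depend on the function $U$. Throughout,
$$\varphi:=U(n)/n .$$
We can take $U(m)=6m$ for pseudodisks [16], and $U(m)=m\,2^{O(\log^* m)}$ for locally fat objects of constant complexity [3].

**Theorem 1.** *Let $\mathcal D$ be a set of $n$ weighted objects with union complexity $U$. Then Node-Weighted Steiner Forest on the intersection graph of $\mathcal D$ has a randomized polynomial-time $O(\log\varphi)$-approximation. In particular, the ratio is $O(1)$ for pseudodisks and $O(\log^* n)$ for locally fat objects.*

As in the primal-dual method, we grow connected sets, called *moats*, around the terminals. In that method, a node adjacent to $q$ moats is paid for at rate $q$. We pay for it at rate 1, whatever the value of $q$. We then solve a single set-cover instance, which asks for a set $C$ containing a neighbor of every moat that ever appeared. Every feasible solution contains such a set. Conversely, we show that $C$ can be completed to a solution by adding non-terminals of weight at most $2w(C)$. This reduction holds in every graph.

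It remains to approximate the set-cover instance. Quasi-uniform sampling [9, 21] does so if the instance has few distinct small constraints. A moat can have any shape and can cut across many objects, so this does not follow directly from the bound on the union complexity.

Here we use *random stackings*, which De Berg, Jansen, and Lamme [5] developed for shortest-path problems. Drawing the objects on top of each other in random order gives a planar subdivision of expected size $O(U(n))$ in which every face has an owner. They use the owners to carry planar $r$-divisions over to intersection graphs. We use them to carry over Euler's formula, which handles disjoint moats. A counting argument then handles nested moats.

Several steps have close predecessors. Our pruning analysis adapts the degree arguments of [10, 11, 14, 22]. Reductions from node-weighted Steiner problems to covering problems, with a logarithmic loss, appear in online algorithms [7, 19]. For linear union complexity, a bound like our Lemma 5 also follows from work of Keszegh [17]. The step from Lemma 5 to Lemma 6 follows [4, 8]. The main new steps are the constant-loss reduction and the bound for nested moats.

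**The Connected Dominating Set problem.** A node set is *dominating* if every other node has a neighbor in it. A connected dominating set models the backbone of a wireless network. With node weights, the problem has a logarithmic approximation in general graphs [15] and a constant-factor approximation in unit-disk graphs [2].

Without the connectivity requirement, much more is known. Gibson and Pirwani [13] obtained a sublogarithmic ratio for weighted domination in disk graphs, and constant ratios followed for disks [9] and pseudodisks [4]. We are not aware of a sublogarithmic ratio for the weighted connected problem with arbitrary radii. Theorem 1 supplies the missing step.

**Theorem 2.** *Minimum-Weight Connected Dominating Set in pseudodisk graphs has a randomized polynomial-time $O(1)$-approximation.*

**Survivable networks.** In Node-Weighted Survivable Network Design, each terminal pair $s,t$ has a requirement $r(s,t)\le k$, and $G[Y]$ must contain $r(s,t)$ edge-disjoint $s$–$t$ paths. Nutov [20] gave an $O(k\log n)$-approximation for general graphs. Chekuri, Ene, and Vakilian [10] gave an $O(k)$-approximation for planar and minor-free graphs. We remove the dependence on $n$ for pseudodisks.

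**Theorem 3.** *For objects with union complexity $U$, Node-Weighted Survivable Network Design has a randomized polynomial-time $O(k\log(k\varphi))$-approximation. For pseudodisks, the ratio is $O(k\log 2k)$.*

**Preliminaries.** An *object* is a closed topological disk bounded by finitely many algebraic arcs. We assume general position: two boundaries meet in finitely many points, they cross at each of these points, and no point lies on three boundaries. For Euclidean disks, a small generic enlargement achieves this without changing the graph.

For $M\subseteq\mathcal D$, let $N(M)$ be the set of objects outside $M$ that intersect an object of $M$. A family of sets is *laminar* if any two members are disjoint or nested. We write $T$ for the set of terminals and assume that all instances are feasible. Our algorithms always return a feasible solution, and the ratios refer to its expected weight.

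## 2 Node-weighted Steiner forest

We first show that a certain geometric covering problem can be approximated well. We then reduce Steiner Forest to it.

### 2.1 Probing a random stacking

**Stackings.** Let $\mathcal D'\subseteq\mathcal D$ consist of $m$ objects, ordered as $D_1,\dots,D_m$. The *faces* of the corresponding *stacking* are the connected components of the sets
$$\operatorname{int}(D_i)\setminus(D_{i+1}\cup\dots\cup D_m),$$
and $D_i$ is the *owner* of these components. The *level* of a crossing $p\in\partial D_i\cap\partial D_j$ is the number of objects of $\mathcal D'$ that contain $p$ in their interior. The crossing is a *vertex* of the stacking if both $D_i$ and $D_j$ come after all those objects.

The following lemma is the size bound of [5]. We include a proof, based on the Clarkson–Shor sampling argument, because our objects need not have constant complexity.

**Lemma 4.** *A uniformly random stacking of $\mathcal D'$ has at most $2U(m)$ vertices in expectation. Consequently:*

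1. *at most $12U(m)$ crossings have level at most 2;*
2. *some stacking of $\mathcal D'$ has at most $3U(m)$ faces.*

*Proof.* A crossing $p$ of level $\ell_p$ is a vertex with probability $2/((\ell_p+1)(\ell_p+2))$.

Sample each object independently with probability $q>0$. Then $p$ is a crossing on the boundary of the union of the sample with probability $q^2(1-q)^{\ell_p}$. Since $U(m)/m$ is non-decreasing, the expected number of such crossings is at most $qU(m)$. Hence
$$\sum_p q(1-q)^{\ell_p}\le U(m).$$
Integrating over $q\in[0,1]$ gives $\sum_p 1/((\ell_p+1)(\ell_p+2))\le U(m)$, which proves the first statement. A crossing of level at most 2 is a vertex with probability at least $1/6$, which proves (1).

For (2), fix a stacking with $\nu\le 2U(m)$ vertices. The visible parts of the boundaries form a plane graph with $\nu$ vertices of degree 3, together with at most $m$ closed curves without vertices. The graph has $3\nu/2$ edges and at most $\nu/2$ components. By Euler's formula there are at most $\nu+m\le 3U(m)$ bounded regions, and every face is one of them. ∎

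**Disjoint probes.** A *probe* is a path-connected subset of the plane. Its *trace* on $\mathcal D'$ is the set of objects of $\mathcal D'$ that it intersects.

**Lemma 5.** *Any family of pairwise disjoint probes has at most $60U(m)$ distinct traces of size two on $\mathcal D'$.*

*Proof.* We count the traces $\{D,D'\}$ in two groups.

*Case (a): some point of $D\cap D'$ lies in no other object of $\mathcal D'$.* By general position, some cell of the arrangement of the boundaries lies in exactly the objects $D$ and $D'$. Distinct traces give distinct cells.

The boundary of such a cell contains a crossing of level at most 2, or an entire object boundary without crossings. A crossing is incident to at most four cells, and a boundary without crossings is incident to two. By Lemma 4(1), this case accounts for at most $48U(m)+2m$ traces.

*Case (b): there is no such point.* Choose one probe with trace $\{D,D'\}$. It avoids all other objects of $\mathcal D'$, so it also avoids $D\cap D'$. It therefore contains a simple arc from $\partial D$ to $\partial D'$ whose interior avoids every object of $\mathcal D'$. Each endpoint lies in only one object of $\mathcal D'$. In the stacking from Lemma 4(2), the arc thus joins a face owned by $D$ to a face owned by $D'$.

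Arcs chosen for different traces lie in different probes, so they are disjoint. Place a node in each face, and extend the arcs inside the faces to these nodes without crossings. The resulting plane graph is simple, because the owners of the two ends of an edge determine its trace. It has at most $3U(m)$ nodes, and hence at most $9U(m)$ edges.

Adding the two bounds proves the lemma. ∎

**Lemma 6.** *There is a constant $d$, depending only on $U$, such that any family of pairwise disjoint probes has $O(m(\varphi t)^d)$ distinct traces of size at most $t$ on $\mathcal D'$, for all $m,t\ge1$.*

*Proof.* If the probes shatter a set of $h$ objects, then every pair of these objects is a trace on that set. Lemma 5 gives $\binom h2\le 60U(h)$. Since $U(h)=o(h^2)$, the traces have VC-dimension at most some constant $d$.

We may assume $t\ge2$. Define a graph $H$ on $\mathcal D'$ by joining two objects if they occur together in a trace of size at most $t$. Consider an induced subgraph with $m'$ nodes and $a$ edges, and sample each of its nodes with probability $1/t$. Each of the $a$ edges becomes a trace of size two on the sample with probability at least
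$$t^{-2}(1-1/t)^{t-2}\ge 1/(3t^2).$$
Applying Lemma 5 to the sample gives $a/(3t^2)\le 60\varphi m'/t$, so $a\le180\varphi t m'$.

Every induced subgraph of $H$ therefore has a node of degree at most $360\varphi t$. Removing such nodes one by one orders $\mathcal D'$ so that each object has at most $360\varphi t$ later neighbors.

A non-empty trace of size at most $t$ consists of its first object and some later neighbors of that object. By the Sauer–Shelah lemma, each object is first in at most $(360\varphi t+2)^d$ such traces. ∎

**Nested probes.** Moats from different moments can contain each other, so we need to go beyond disjoint probes. The parameter $\ell$ below equals 1 until Section 3.2.

**Definition 7.** A family $\mathcal M$ of non-empty subsets of $\mathcal D$ is an *$\ell$-moat family* if:

1. $\mathcal M$ is laminar;
2. $G[M]$ is connected for every $M\in\mathcal M$;
3. in any subfamily of pairwise disjoint members, each member is joined by edges of $G$ to fewer than $\ell$ others.

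**Lemma 8.** *Let $\mathcal M$ be an $\ell$-moat family and let $\mathcal D'\subseteq\mathcal D$ have size $m$. Among the sets $N(M)\cap\mathcal D'$ with $M\in\mathcal M$, there are $O(\ell\varphi^d\, m\,t^{d+1})$ distinct sets of size at most $t$.*

*Proof.* Write $\tau(M):=N(M)\cap\mathcal D'$. When a set grows, it can lose a neighbor only by absorbing it. Hence
$$M\subseteq M'\ \text{ and }\ M\cap\mathcal D'=M'\cap\mathcal D'\quad\Longrightarrow\quad\tau(M)\subseteq\tau(M').\tag{$*$}$$

First consider the members with $M\cap\mathcal D'\neq\emptyset$. The sets $M\cap\mathcal D'$ form a laminar family on $m$ elements, so fewer than $2m$ of them are distinct. Members with the same non-empty set $M\cap\mathcal D'$ form a chain. By $(*)$, each chain contributes at most $t+1$ sets $\tau(M)$ of size at most $t$. This gives $O(mt)$ sets in total.

Now consider the members with $M\cap\mathcal D'=\emptyset$. The union of the objects in such a member is a probe, and $\tau(M)$ is its trace. Fix $1\le s\le t$, and choose one member for each distinct trace of size exactly $s$. By $(*)$, no two chosen members are nested, so they are pairwise disjoint.

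By Property 3, we can color the chosen members greedily with $\ell$ colors so that no edge joins two members of the same color. Each color class then gives pairwise disjoint probes. Applying Lemma 6 for each of the $\ell$ colors and $t$ sizes completes the proof. ∎

**Covering the moats.** Fix a set $Q\subseteq\mathcal D$ of excluded objects. A *cover* of $\mathcal M$ is a set $C\subseteq\mathcal D\setminus Q$ that meets $N(M)$ for every $M\in\mathcal M$. A *fractional cover* is a non-negative vector $x$ on $\mathcal D\setminus Q$ with $x(N(M)\setminus Q)\ge1$ for every $M$.

We use the following theorem of Chan, Grant, Könemann, and Sharpe, which refines Varadarajan's quasi-uniform sampling [21].

**Theorem 9** ([9])**.** *Let $c$ be a constant and $\psi\ge2$. Let $A$ be a 0/1 matrix such that, for all $m$ and $t$, the restriction of $A$ to any $m$ columns has $O(\psi m t^c)$ distinct rows with at most $t$ ones. Given weights $w\ge0$ and a vector $x\ge0$ with $Ax\ge\mathbf 1$, one can compute in randomized polynomial time a 0/1 vector $y$ with $Ay\ge\mathbf 1$ and expected weight $O(\log\psi)\,w^{\mathsf T}x$.*

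Take one row for each member of $\mathcal M$ and one column for each object outside $Q$. By Lemma 8, the theorem applies with $\psi=\ell\varphi^d$ and $c=d+1$. Rounding an optimal fractional cover gives the following.

**Corollary 10.** *If an $\ell$-moat family has a cover, then we can compute one in randomized polynomial time whose expected weight is $O(\log(\ell\varphi))$ times the minimum weight of a fractional cover.*

### 2.2 The Steiner Forest algorithm

For $X\supseteq T$, a component of $G[X]$ is *active* if it contains exactly one terminal of some pair. Thus $X$ is feasible precisely when it has no active component.

**Algorithm 1.** Steiner-Forest$(G,w)$

1. Set $X_1:=T$ and $i:=1$. Give each node $v\notin T$ the residual weight $\bar w(v):=w(v)$.
2. While $G[X_i]$ has an active component:
   - Let $\mathcal A_i$ be the set of active components, and let $B_i:=\bigcup_{M\in\mathcal A_i}N(M)$.
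   - Choose $v_i\in B_i$ of minimum residual weight, and set $\varepsilon_i:=\bar w(v_i)$.
   - Subtract $\varepsilon_i$ from $\bar w(v)$, once for each $v\in B_i$.
   - Set $X_{i+1}:=X_i\cup\{v_i\}$ and increase $i$.
3. Compute a cover $C$ of $\mathcal M:=\bigcup_j\mathcal A_j$ by Corollary 10, with $Q:=T$.
4. Set $Y:=X_i\cup C$. For $j=i-1,\dots,1$, remove $v_j$ from $Y$ if $v_j\notin C$ and $Y\setminus\{v_j\}$ is feasible.
5. Return $Y$.

The set $B_i$ is disjoint from $X_i$, and it is non-empty because the instance is feasible. Hence there are at most $n$ rounds, and the output is feasible. Residual weights never become negative, so
$$\sum_{i:\,v\in B_i}\varepsilon_i\le w(v)\quad\text{for all }v\notin T,\qquad\text{with equality for every chosen node }v_j.\tag{1}$$

**Step 3: The cover is cheap.** We compare with the usual *cut relaxation*. It minimizes $w^{\mathsf T}x$ over $x\ge0$, subject to $x(W)\ge1$ for every terminal pair $s,t$ and every node set $W$ meeting all $s$–$t$ paths. The set $W$ may contain $s$ or $t$. The optimal value, denoted LP, is a lower bound on the weight of any solution.

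**Lemma 11.** *The family $\mathcal M$ is a 1-moat family, and it has a fractional cover of weight at most $\mathrm{LP}-w(T)$.*

*Proof.* Every member is connected. Let $M\in\mathcal A_i$ and $M'\in\mathcal A_j$ with $i\le j$. Then $M$ is a connected subset of $X_j$, and $M'$ is a component of $G[X_j]$. So either $M\subseteq M'$, or the two sets are disjoint and non-adjacent. This proves the first claim.

Let $x$ be optimal for the cut relaxation. Taking $W=\{s\}$ shows that $x_s\ge1$ for every terminal $s$. For $M\in\mathcal M$, the set $N(M)$ contains no terminal and meets all paths between some terminal pair. The restriction of $x$ to the non-terminals is therefore the required fractional cover. ∎

**Step 4: The cover pays for the remaining nodes.** Let $Z:=Y\setminus(T\cup C)$, where $Y$ is the output.

**Lemma 12.** *In every round $i$ we have $|Z\cap B_i|\le2|C\cap B_i|$.*

*Proof.* The set $Y_i:=X_i\cup C\cup Z$ contains the output, so it is feasible. Let $v\in Z\cap B_i$. Then $v=v_j$ for some $j\ge i$. When Step 4 examined $v$, the current set contained $Y_i$, and $v$ could not be removed. Since supersets of feasible sets are feasible,
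$$Y_i\setminus\{v\}\text{ is infeasible for every }v\in Z\cap B_i.\tag{2}$$

In $G[Y_i]$, contract each component of $G[X_i\cup C]$ to a single node. Call such a node *red* if it contains a member of $\mathcal A_i$. We make three observations.

- Every member of $\mathcal A_i$ has a neighbor in $C\cap B_i$, which is contracted into the same node. Hence there are at most $|C\cap B_i|$ red nodes.
- If the terminals of a pair lie in different nodes, then both nodes are red. By (2), every $v\in Z\cap B_i$ therefore separates two red nodes in its component.
- Every $v\in Z\cap B_i$ has an edge $e_v$ to a red node, by the definition of $B_i$.

The edges $e_v$ form disjoint stars with red centers. Extend them to a maximal spanning forest of the contracted graph, and then repeatedly delete non-red nodes of degree at most one.

Each $v\in Z\cap B_i$ lies on the forest path between two red nodes, so it is not deleted. Neither is the edge $e_v$. The remaining forest has average degree less than two, and its non-red nodes have degree at least two. Hence the degrees of the red nodes sum to at most twice their number. Each edge $e_v$ contributes one to this sum, which proves the lemma. ∎

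**Putting everything together.**

*Proof of Theorem 1.* By (1) and Lemma 12,
$$w(Z)=\sum_i\varepsilon_i|Z\cap B_i|\le2\sum_i\varepsilon_i|C\cap B_i|\le2w(C).\tag{3}$$
Thus $w(Y)\le w(T)+3w(C)$. By Lemma 11 and Corollary 10, the expected value of this bound is $O(\log\varphi)\cdot\mathrm{LP}$. All steps take polynomial time. The two special cases follow from $\varphi=6$ and $\varphi=2^{O(\log^*n)}$. ∎

Because the guarantee is relative to the cut relaxation, it extends by standard threshold rounding to the *prize-collecting* problem. There, a pair $s,t$ may be dropped at a penalty $\pi_{st}$.

**Corollary 13.** *Prize-Collecting Node-Weighted Steiner Forest has a randomized polynomial-time $O(\log\varphi)$-approximation.*

*Proof.* Add a variable $z_{st}\in[0,1]$ of cost $\pi_{st}$ for each pair, and relax the constraints for that pair to $x(W)\ge1-z_{st}$. This program can be solved in polynomial time, with minimum vertex cuts as the separation oracle.

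Drop the pairs with $z_{st}\ge1/2$, paying at most twice the fractional penalty. The vector $2x$ is feasible for the cut relaxation of the remaining pairs. Algorithm 1 therefore connects them at expected weight $O(\log\varphi)\,w^{\mathsf T}x$. ∎

## 3 Backbones and survivable networks

We next give two further uses of the method. The first calls Theorem 1 directly, while the second needs a stronger version of Lemma 12.

### 3.1 Connected dominating sets

Aronov, Donakonda, Ezra, and Pinchasi [4] gave a randomized polynomial-time $O(1)$-approximation for Minimum-Weight Dominating Set in pseudodisk graphs. As in the unit-disk case [2], we first dominate and then connect.

*Proof of Theorem 2.* Let $Y^*$ be an optimal connected dominating set. Compute a dominating set $S$ of expected weight $O(w(Y^*))$, and apply Theorem 1 to the Steiner Tree instance with terminal set $S$. Return the component of the solution that contains $S$. It is connected and dominating.

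Every node of $S$ is in $Y^*$ or adjacent to it. Hence $S\cup Y^*$ is feasible for the Steiner Tree instance, and the output has expected weight $O(\mathbf E[w(S)]+w(Y^*))=O(w(Y^*))$. ∎

### 3.2 The Survivable Network Design algorithm

Following Williamson, Goemans, Mihail, and Vazirani [22], we raise the connectivity in $k$ phases. A subgraph is *$\ell$-feasible* if it contains $\min\{r(s,t),\ell\}$ edge-disjoint paths for every pair $s,t$. A node set is $\ell$-feasible if its induced subgraph is. Phase $\ell$ starts with an $(\ell-1)$-feasible set $Q\supseteq T$ and extends it to an $\ell$-feasible set. Initially $Q=T$.

**Deficient sets.** Call the edges of $G[Q]$ *old* and all other edges *new*. A set $S\subseteq\mathcal D$ is *deficient* if it contains exactly one terminal of a pair with requirement at least $\ell$, and exactly $\ell-1$ old edges leave it.

For a set $F$ of new edges, let $\mathcal F(F)$ consist of the deficient sets that no edge of $F$ leaves. By Menger's theorem, the old edges together with $F$ form an $\ell$-feasible graph exactly when $\mathcal F(F)=\emptyset$. The inclusion-minimal members of $\mathcal F(F)$ are its *cores*. We use two standard facts [22].

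- **(F1)** The family $\mathcal F(F)$ is *uncrossable*: for any members $S,S'$, it contains both $S\cap S'$ and $S\cup S'$, or both $S\setminus S'$ and $S'\setminus S$. In particular, a member that meets a core contains that core. The cores can be found in polynomial time by minimum-cut computations.
- **(F2)** Let $F$ be an inclusion-minimal edge set such that every member of an uncrossable family is left by an edge of $F$. Then the family has a laminar subfamily $\{S_e:e\in F\}$ in which $e$ is the only edge of $F$ leaving $S_e$.

**The algorithm.** In phase $\ell$ we run Algorithm 1 with the following changes.

- We start from $X_1:=Q$ and exclude $Q$ from the cover.
- The set $\mathcal A_i$ consists of the cores of $\mathcal F_i:=\mathcal F(E_i)$, where $E_i$ is the set of new edges of $G[X_i]$. The loop ends when $\mathcal F_i$ is empty.
- We set $B_i:=\bigcup_{M\in\mathcal A_i}N(M)\setminus Q$.
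- In Step 4, "feasible" means $\ell$-feasible.

**Lemma 14.** *In each round, $B_i$ is non-empty and disjoint from $X_i$. The family $\mathcal M=\bigcup_i\mathcal A_i$ is an $\ell$-moat family. If $Y^*$ is any solution of the whole instance, then $Y^*\setminus Q$ covers $\mathcal M$.*

*Proof.* Let $M\in\mathcal A_i$, and let $s\in M$ be a terminal whose partner lies outside $M$ and whose pair has requirement at least $\ell$. Let $K$ be the component of $G[M\cap X_i]$ containing $s$.

Every edge of $G[X_i]$ that leaves $K$ also leaves $M$. At least $\ell-1$ old edges leave $K$, since $Q$ is $(\ell-1)$-feasible. Hence $K\in\mathcal F_i$, and minimality gives $K=M$. Thus $M$ is a connected subset of $X_i$. No new edge of $G[X_i]$ leaves $M$, so $N(M)\setminus Q$ is disjoint from $X_i$.

At least $\ell$ edges of $G[Y^*]$ leave $M$, and only $\ell-1$ edges of $G[X_i]$ do. So some node of $Y^*\setminus X_i$ is adjacent to $M$. This proves that $B_i\ne\emptyset$ and that $Y^*\setminus Q$ is a cover.

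Now let $M\in\mathcal A_i$ and $M'\in\mathcal A_j$ with $i\le j$. Since $\mathcal F_j\subseteq\mathcal F_i$, fact (F1) shows that $M\subseteq M'$ or $M\cap M'=\emptyset$. In the latter case, an edge between $M$ and $M'$ is an edge of $G[X_j]$ leaving $M'$, so it is old. Only $\ell-1$ old edges leave any member of $\mathcal M$, which gives Property 3 of Definition 7. ∎

Let $Y$ be the output of the phase, and let $Z:=Y\setminus(Q\cup C)$.

**Lemma 15.** *In every round $i$ of the phase we have $|Z\cap B_i|\le2|C\cap B_i|$.*

*Proof.* Assume $Z\cap B_i\ne\emptyset$. As in Lemma 12, the set $Y_i:=X_i\cup C\cup Z$ is $\ell$-feasible, and it loses this property when any $v\in Z\cap B_i$ is removed.

We first form at most $|C\cap B_i|$ *groups*. Assign each core in $\mathcal A_i$ to one of its neighbors in $C$. Assign each $v\in Z\cap B_i$ to one adjacent core, and let $e_v$ be an edge from $v$ to that core. The group of $c\in C\cap B_i$ consists of $c$, the cores assigned to $c$, and the nodes assigned to those cores.

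Let $F_0$ consist of the new edges of $G[X_i\cup C]$ and the edges $e_v$. A member of $\mathcal F(F_0)$ belongs to $\mathcal F_i$, so by (F1) it splits no core in $\mathcal A_i$. It also separates the endpoints of no edge in $F_0$. Hence it splits no group. As it contains a core in $\mathcal A_i$, it contains an entire group.

Choose an inclusion-minimal set $F$ of new edges of $G[Y_i]$ such that every member of $\mathcal F(F_0)$ is left by an edge of $F$. The old edges together with $F_0\cup F$ form an $\ell$-feasible graph.

Every $v\in Z\cap B_i$ is an endpoint of an edge of $F$. Otherwise $e_v$ would be its only edge in this graph. A non-terminal of degree one lies on no path between terminals, so $Y_i\setminus\{v\}$ would be $\ell$-feasible, a contradiction.

Apply (F2) to $F$ and $\mathcal F(F_0)$. The sets $S_e$, together with the root $\mathcal D$, form a tree under inclusion. Map every object to the smallest of these sets that contains it. An edge $e\in F$ leaves only $S_e$, so its endpoints are mapped to $S_e$ and to the parent of $S_e$. The degree of a tree node therefore equals the number of ends of $F$-edges mapped to it.

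Each group is mapped to a single tree node. Color these nodes red, so that at most $|C\cap B_i|$ nodes are red. By the previous two paragraphs, $|Z\cap B_i|$ is at most the sum of the red degrees.

Every set $S_e$ without children contains a group, so it is red. Thus all non-red nodes have degree at least two, except that the root may have degree one. The degrees in a tree with $h$ nodes sum to $2h-2$. Hence the red degrees sum to less than twice the number of red nodes. ∎

*Proof of Theorem 3.* By Lemma 15, the calculation (3) applies to every phase. Phase $\ell$ therefore adds weight at most $3w(C)$. By Lemma 14 and Corollary 10, the expectation of this amount, conditioned on the earlier phases, is $O(\log(\ell\varphi))\,w(Y^*)$ for an optimal solution $Y^*$. Summing over $\ell=1,\dots,k$ and adding $w(T)\le w(Y^*)$ proves the theorem. ∎

## 4 Concluding remarks

We have shown that node-weighted Steiner forests and connected dominating sets in pseudodisk graphs can be approximated within a constant factor. Planar graphs are disk graphs by Koebe's theorem, so one argument now covers both the planar and the unit-disk case.

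Our constant is large, since it passes through a VC-dimension bound and quasi-uniform sampling. It does not improve the constants known for those two subclasses. Is there a small ratio for disk graphs, or even an approximation scheme?

For survivable networks, our ratio exceeds the planar bound of [10] by a factor $\log k$. The loss comes from the coloring in Lemma 8, and we do not know whether it is necessary. We also leave open the case of vertex-disjoint paths.

Finally, geometry enters Theorems 1 and 3 only through Lemma 5. They therefore extend to any graph class with an analogous bound on the pairs of nodes touched by mutually non-adjacent connected sets. It would be interesting to find further dense classes with this property.
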